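\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\R{{\cal R}}
\def\F{{\cal F}}
\def\C{{\cal C}_G}
\def\T{{\bf T}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\GSp{{\rm GSp}}
\def\Mat{{\rm Mat}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newenvironment{stat}[1]{\par\medskip\noindent{\sc #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}
{\hfill\rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{\bf Ergodicity of the action of rational points on adelic
reductive monoids and the phase transitions of
Bost-Connes-Marcolli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A connected reductive group $G\subset\GL_n$ over $\Q$ defines a system
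of Bost-Connes type. For every $\beta>0$ outside an explicit finite set
we find all its KMS$_\beta$-states and their types, and we determine
exactly when $G(\Q)$ acts ergodically on the adelic points of the
closure of $G$ in $\Mat_n$. If the derived group of $G$ is $\Q$-almost
simple, we classify the KMS$_\beta$-states for all $\beta>0$.
\end{abstract}

\bigskip\bigskip

The system of Bost and Connes \cite{BC} has a single KMS$_\beta$-state
for each $\beta\in(0,1]$. Neshveyev \cite{N1} reproved this by showing
that $\Q^*_+$ acts ergodically on the finite adeles. Connes and Marcolli
\cite{CM} later replaced the pair $\GL_1\subset\Mat_1$ by
$\GL_2\subset\Mat_2$, and Ha and Paugam \cite{HP} by the group of a
Shimura datum inside a monoid. Ergodicity and uniqueness in the critical
range have since been established one group at a time: for the
multiplicative group of a number field \cite{LLN2,LN}, and over $\Q$ for
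$\GL_2$ \cite{LLN1}, $\GL_n$ \cite{Sh} and $\GSp_4$ \cite{Ab1}. The
states are known to have type III$_1$ for number fields, $\GL_2$ and
$\GSp_4$ \cite{N2,Ab2}. Here we treat an arbitrary connected reductive
group in an arbitrary faithful representation. Above a threshold
$\beta_0$ the extremal KMS$_\beta$-states form a homogeneous space of the
adelic group, which is read off from the cocharacters. Uniqueness in the
critical range turns out to hold for $\GL_n$ and $\GSp_{2g}$ over every
number field, but to fail in general. For $\beta\le\beta_0$ states exist
for only finitely many $\beta$. We classify these too when the derived
group is $\Q$-almost simple; when there are several simple factors we
obtain for these $\beta$ only a criterion for existence.

The use of equidistribution of Hecke points \cite{COU} in this subject
comes from \cite{LLN1}, that of Hecke's theorem on primes from \cite{LN},
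and the comparison of two primes in the computation of the type from
\cite{BZ,N2}. In place of the projection formula of \cite{N1} we use
Bessel's inequality, in the manner of Elliott's dual form of the
Tur\'an-Kubilius inequality \cite{El,BR}. This requires no knowledge of
the structure of the Hecke algebra. The deepest result that we quote is
the adelic mixing theorem of Gorodnik, Maucourant and Oh \cite{GMO}.

\bigskip

Let $G\subset\GL_n$ be a connected reductive group over $\Q$ and $M$ its
Zariski closure in $\Mat_n$. Groups over number fields are included by
restriction of scalars. We write $\A=\RR\times\A_f$ for the adeles and
refer to \cite{PR} for generalities on adelic groups. Put
$$
\R_p=M(\Q_p)\cap\Mat_n(\Z_p),\quad S_p=G(\Q_p)\cap\R_p,\quad
W_p=G(\Q_p)\cap\GL_n(\Z_p),
$$
$\R=\prod_p\R_p$ and $W=\prod_pW_p$. Let $A\subset G(\RR)$ be the
identity component of the group of real points of the maximal $\Q$-split
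central torus, and $\Gamma=A\,G(\Q)$. The space $Y=G(\A)/\Gamma$ has an
invariant probability measure $dy$. The group $G(\A_f)$ acts diagonally,
by left multiplication, on $M(\A_f)\times Y$. Put $X=\R\times Y$ and
$|g|=\prod_p|\det g_p|_p$.

All points of $Y$ have the same stabilizer in $G(\A_f)$, namely the
central group $Z$ of rational points whose real component lies in $A$. It
meets $W$ trivially. So the quotient of
$\{(g,x)\in G(\A_f)\times X\mid gx\in X\}$ by $W\times W$ is an \'etale
groupoid. Let $\C$ be its reduced C$^*$-algebra, with the dynamics
$\sigma_t(f)(g,x)=|g|^{-it}f(g,x)$. For $G=\GL_1$ this is the Bost-Connes
system; for Shimura varieties see Remark (iii). Throughout, $\beta>0$. By
a {\it solution} we mean a probability measure $\mu$ on $X$ such that
$$
\mu(g\Omega)=|g|^\beta\mu(\Omega)\ \ \hbox{whenever}\ g\in G(\A_f)\
\hbox{and}\ \Omega,\,g\Omega\subset X.\eqno(1\beta)
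$$
By continuity it is enough to check this for $g\in G(\Q_p)$, for all $p$.
The solutions form a simplex whose extreme points are the ergodic ones.
By Renault's theorem, as extended in \cite[Theorem 1.3]{N3}, a
KMS$_\beta$-state on $\C$ is the same thing as a solution $\mu$ together
with an invariant $\mu$-measurable field of states on the C$^*$-algebras
of the stabilizers $Z_x\subset Z$. (The stabilizers are abelian, so the
full and reduced algebras have the same KMS-states, and $(1\beta)$ forces
$|z|=1$ on $Z_x$ for almost all $x$.)

Let $\Lambda$ be the set of nontrivial cocharacters $\lambda$ of $G$,
over extensions of $\Q$, whose $n$ weights in the given representation
are nonnegative. We assume $\Lambda\ne\emptyset$, which means that
$M\ne G$. For a cocharacter $\lambda$, let $d(\lambda)$ be the sum of its
$n$ weights and $r(\lambda)$ the sum of its positive weights on $\Lie G$.
The elements of $\Lambda$ with values in a given maximal torus are the
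nonzero lattice points of a rational polyhedral cone $\mathfrak c$, on
which $d$ is comparable to a norm. Put
$$
\beta_0=\max_{\lambda\in\Lambda}\frac{r(\lambda)}{d(\lambda)},\qquad
\beta_1=\max_{\lambda\in\Lambda}\frac{r(\lambda)+1}{d(\lambda)},\qquad
\Lambda_\beta=\{\lambda\in\Lambda\mid\beta d(\lambda)\le r(\lambda)+1\}.
$$
The first maximum is attained on an edge of $\mathfrak c$, since $r$ is
convex. The second exists because $d$ is bounded on $\Lambda_\beta$ for
$\beta>\beta_0$. For a nonzero face $\mathfrak f$ of $\mathfrak c$, let
$\lambda_{\mathfrak f}$ be the sum of the primitive generators of its
edges. The numbers $r(\lambda_{\mathfrak f})/d(\lambda_{\mathfrak f})$
form a finite set $\Sigma\subset[0,\beta_0]$.

Let $N_p$ be the subgroup of $G(\Q_p)$ generated by the groups
$\lambda(\Q_p^*)$ with $\lambda\in\Lambda_\beta$ defined over $\Q_p$, and
$N_\beta$ the closed subgroup of $G(\A_f)$ generated by all the $N_p$.
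These subgroups are normal. Put
$$
L_\beta=\overline{N_\beta\Gamma}\subset G(\A).
$$
Finally, normalize Haar measures by $\vol(W_p)=1$ and put
$\zeta_p(\beta)=\int_{S_p}|g|^\beta dg$. When these numbers are finite,
let $\nu_p$ be the probability measure $\zeta_p(\beta)^{-1}|g|^\beta dg$
on $S_p$, and $\nu_\beta=\otimes_p\nu_p$. We extend $\nu_\beta$ to
$G(\A_f)\R$ by the scaling rule in $(1\beta)$, and by zero to the rest of
$M(\A_f)$. For $G=\GL_1$ this is the measure considered in \cite{N1}.

\begin{stat}{Proposition 1}
Let $\beta>\beta_0$. Then all $\zeta_p(\beta)$ are finite, and:

{\rm(i)} the solutions of $(1\beta)$ are in affine bijection with the
probability measures on $G(\A)/L_\beta$;

{\rm(ii)} the action of $G(\Q)$ on
$(G(\RR)\times M(\A_f),dg\otimes\nu_\beta)$ is ergodic if and only if
$L_\beta=G(\A)$.
\end{stat}

The bijection is given by formula (6) below. We need five lemmas, of
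which the first two are local.

\begin{stat}{Lemma 1}
If $\beta\le\beta_0$, then $\zeta_p(\beta)=\infty$ for some $p$. If
$\beta>\beta_0$, then all $\zeta_p(\beta)$ are finite,
$\zeta_p(\beta)\to1$ as $p\to\infty$, and
$\sum_p\nu_p(S_p\setminus W_pN_p)<\infty$.
\end{stat}

\begin{pf}
We use the Cartan decomposition and the standard volume estimates
\cite{Ma,Ti}. For almost all $p$ the group $G$ is reductive over $\Z_p$,
and $G(\Q_p)$ is the union of the cosets $W_p\lambda(p)W_p$, where
$\lambda$ runs through the cocharacters of a maximal split $\Z_p$-torus.
For every cocharacter $\lambda$ over $\Z_p$,
$$
p^{r(\lambda)}\le\vol(W_p\lambda(p)W_p)\le c\,p^{r(\lambda)},\eqno(2)
$$
with $c$ independent of $p$. The set $S_p\setminus W_p$ is the union of
the cosets with $\lambda\in\Lambda$. If $\beta\le\beta_0$, take such a
$p$ at which $G$ splits, and $\lambda$ with
$r(\lambda)=\beta_0d(\lambda)$. Then the coset of each power of
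$\lambda(p)$ contributes at least $1$ to $\zeta_p(\beta)$.

Let $\beta>\beta_0$. The function $e=\beta d-r$ is bounded below on
$\mathfrak c$ by a norm. So for each $t\ge0$ the sum of $p^{-e(\lambda)}$
over the lattice points of $\mathfrak c$ with $e(\lambda)>t$ is
$O(p^{-t'})$ for some $t'>t$. The case $t=0$ gives $\zeta_p(\beta)\to1$.
The case $t=1$ gives the last assertion, because
$W_p\lambda(p)W_p\subset W_pN_p$ for $\lambda\in\Lambda_\beta$.

For each of the finitely many remaining $p$, the group $G(\Q_p)$ is a
union of sets $\Omega\lambda(p)\Omega$ of volume $O(p^{r(\lambda)})$,
where $\Omega$ is compact and $\lambda$ runs through the cocharacters of
a maximal split torus. If such a set meets $S_p$, the weights of
$\lambda$ are bounded below by a constant, so $\lambda$ lies within a
bounded distance of $\mathfrak c$. Hence $\zeta_p(\beta)<\infty$.
\end{pf}

Call a $G(\Q_p)$-orbit $O\subset M(\Q_p)$ {\it admissible} if it carries
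a Radon measure $\nu_O$ which is scaled by $|g|^\beta$ and satisfies
$\nu_O(O\cap\R_p)=1$. Such a measure is unique. The orbit $G(\Q_p)$ is
admissible exactly when $\zeta_p(\beta)<\infty$, and all other orbits
consist of singular matrices. For a cocharacter $\lambda$, let
$Q_\lambda$ be the parabolic subgroup whose Lie algebra is the sum of the
nonpositive weight spaces of $\lambda$, and $U_\lambda$ its unipotent
radical.

\begin{stat}{Lemma 2}
Let $x\in M(\Q_p)$ be singular, with stabilizer $H\subset G$. There is
$\lambda\in\Lambda$, defined over $\Q_p$ and with values in $H$, such
that $U_\lambda\subset H\subset Q_\lambda$. If the orbit of $x$ is
admissible, then $\beta=r(\lambda)/d(\lambda)\in\Sigma$.
\end{stat}

\begin{pf}
Let $k=\bar\Q_p$. The point $x$ is the value at $t=0$ of an element of
$G(k((t)))\cap\Mat_n(k[[t]])$. By the Cartan decomposition this element
lies in $G(k[[t]])\lambda_0(t)G(k[[t]])$ for some $\lambda_0\in\Lambda$.
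After conjugating $\lambda_0$, the image $V$ of $x$ is the zero weight
space of $\lambda_0$. The stabilizer $Q$ of $V$ then contains
$Q_{\lambda_0}$, so it is a parabolic $\Q_p$-subgroup. Its unipotent
radical lies in $U_{\lambda_0}$, and hence in the pointwise stabilizer
$H$ of $V$.

Choose over $\Q_p$ a Levi subgroup of $Q$ and a maximal torus $\T$ in it.
Conjugating by $Q(k)$, we may assume that $\lambda_0$ has values in $\T$.
The elements of the cone of $\T$ that act trivially on $V$ form a face
$\mathfrak f\ni\lambda_0$. It is stable under the Galois group and under
the Weyl group of the Levi subgroup. So $\lambda=\lambda_{\mathfrak f}$
is defined over $\Q_p$ and is central in the Levi subgroup. As $\lambda$
is in the relative interior of $\mathfrak f$, its zero weight space is
$V$. Thus $Q_\lambda$ lies in $Q$ and contains a Levi subgroup of $Q$,
whence $Q_\lambda=Q$.

If $G(\Q_p)/H(\Q_p)$ has a nonzero Radon measure scaled by $|g|^\beta$,
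then $|h|^\beta$ is the modulus of $\Ad h$ on $\Lie G/\Lie H$ for all
$h\in H(\Q_p)$. For $h=\lambda(p)$ this reads
$\beta d(\lambda)=r(\lambda)$.
\end{pf}

The orbits in $M(\Q_p)$ are locally closed, so the space of orbits is
countably separated. Disintegrating over the product of these spaces, we
see that every solution is an integral of solutions carried by sets
$$
X_O=\prod_p(O_p\cap\R_p)\times Y,
$$
where $O=(O_p)_p$ is a sequence of admissible orbits. Conversely, each
such $X_O$ carries the solution $(\otimes_p\nu_{O_p})\otimes dy$.

For $\beta>\beta_0$, Lemma 2 now shows that every solution is carried by
$\prod_pS_p\times Y$. We regard the coordinates of $x=(m,y)$ as random
variables. For a finite set $B$ of primes, view $m_B=(m_p)_{p\in B}$ as
an element of $G(\A_f)$. In the coordinates $(m_B,m_B^{-1}x)$ the group
$\prod_{p\in B}G(\Q_p)$ moves only $m_B$. By uniqueness of Haar measure,
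a probability measure on $\prod_pS_p\times Y$ is therefore a solution if
and only if, for all $B$,
$$
m_B\ \hbox{has law}\ \otimes_{p\in B}\nu_p\ \hbox{and is independent
of}\ \big((m_p)_{p\notin B},\,m_B^{-1}y\big).\eqno(3)
$$

\bigskip

We turn to the space $Y$. Let $\F$ be the algebra of bounded functions
$f$ on $Y$ which are invariant under an open subgroup of $W$ and satisfy
$\|f\circ g-f\|_\infty\to0$ as $g\to1$ in $G(\RR)$. Its uniform closure
contains $C_c(Y)$. Let $\iota\colon D\to G$ be the simply connected cover
of a connected semisimple normal $\Q$-subgroup. Then $G$ acts on $D$ by
conjugation, and $D(\A)$ acts on $Y$ through $\iota$. The formula
$$
(P_Df)(g\Gamma)=\int_{D(\A)/D(\Q)}f(g\iota(w)\Gamma)\,dw,
$$
with $dw$ the invariant probability measure, defines an operator on $\F$
that commutes with $G(\A)$. It is the restriction of the orthogonal
projection of $L^2(Y,dy)$ onto the $D(\A)$-invariant functions. The
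mixing theorem \cite[\S1.5]{GMO} states that if $D$ is $\Q$-almost
simple, then the matrix coefficients of functions of mean zero in
$L^2(D(\A)/D(\Q))$ vanish at infinity on $D(\A)$.

\begin{stat}{Lemma 3}
Let $D$ be $\Q$-almost simple, $f\in\F$, $P_Df=0$ and $g_j\in G(\A_f)$.
Suppose that $f\circ g_j$ is invariant under a compact subgroup $U_j$ of
$D(\A_f)$, and that the normalized Haar measures of the $U_j$ tend to
zero on every compact set. Then for every compact open subgroup $J$ of
$G(\A_f)$ the functions $f_j(y)=\int_Jf(g_jky)\,dk$ tend to zero at every
point of $Y$.
\end{stat}

\begin{pf}
Let $\xi\in\F$ and $P_D\xi=0$. For $u\in D(\A)$ we have
$(\xi\circ u,\xi)=\int_YP_D((\xi\circ u)\bar\xi)\,dy$. The integrand at
$g\Gamma$ is the matrix coefficient at $g^{-1}ug$ of the function
$w\mapsto\xi(g\iota(w)\Gamma)$, which has mean zero. By mixing and
dominated convergence, $(\xi\circ u,\xi)\to0$ as $u\to\infty$. So the
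average $\xi_j$ of $\xi$ over $U_j$ satisfies
$\|\xi_j\|_2^2=\int_{U_j}(\xi\circ u,\xi)\,du\to0$, and
$(f\circ g_j,\xi)=(f\circ g_j,\xi_j)\to0$. Since $P_D(f\circ g_j)=0$, it
follows that $f\circ g_j\to0$ weakly in $L^2(Y)$, and then $f_j\to0$
weakly. The $f_j$ are uniformly bounded, $J$-invariant, and inherit from
$f$ its modulus of continuity along $G(\RR)$. They are thus
equicontinuous, and every locally uniform limit point is zero.
\end{pf}

Now let $\lambda\in\Lambda$ be a cocharacter of a maximal $\Q$-torus
$\T$, defined over a number field $E$. Composing it with the norm
$\T(\A_E)\to\T(\A)$, as in the reciprocity law for Shimura varieties
\cite{De}, we get a homomorphism $\varphi\colon\A_E^*\to G(\A)$. Let
$D=\prod_iD_i$ be the product of the simply connected covers of those
$\Q$-almost simple normal subgroups of $G$ that $\lambda$ does not
centralize.

Below $v$ and $w$ denote places of $E$ of degree one, so that
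$E_v=\Q_p$ for a prime $p=p_v$. Such a place turns $\lambda$ into a
cocharacter $\lambda_v$ over $\Q_p$, and $\varphi=\lambda_v$ on $E_v^*$.
Let $\pi_v$ be the idele equal to $p$ at $v$ and to $1$ elsewhere. After
discarding finitely many $v$, each $\lambda_v$ is defined over $\Z_p$,
and $\Delta_v=W_p\lambda_v(p)W_p$ lies in $S_p$ and satisfies (2). For
functions on $Y$ or on $X$ define the Hecke operator
$$
(T_v\Phi)(x)=\frac1{\vol(\Delta_v)}\int_{\Delta_v}\Phi(gx)\,dg.
$$

\begin{stat}{Lemma 4}
Let $f\in\F$. The function $(P_Df)\circ\varphi(b)$ depends only on the
class of $b$ in the compact group $C_E=\A_E^*/E^*\RR_+^*$, and
$T_vf-(P_Df)\circ\varphi(\pi_v)\to0$ pointwise as $p_v\to\infty$.
\end{stat}

\begin{pf}
The cocharacter $\lambda$ and its Galois conjugates have values in the
product $G_1$ of $\iota(D)$ and the connected center. The commutator map
of $G$ lifts to a $\Q$-morphism into the simply connected cover of the
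derived group \cite[2.0.2]{De}, and this lift maps $G_1\times G$ into
$D$. So $\varphi(b)$ commutes with $G(\A)$ modulo $\iota(D(\A))$.
Moreover $\varphi(E^*)\subset G(\Q)$. On $\RR^*_+$ the map $\varphi$ is
given by a rational cocharacter of $G_1$, a power of which is the product
of a rational central cocharacter and one coming from $D$. Hence
$\varphi(\RR_+^*)\subset A\,\iota(D(\RR))$. This proves the first
assertion. The commutation also gives
$T_vP_Df=(P_Df)\circ\varphi(\pi_v)$ as soon as $f$ is $W_p$-invariant.

The function $f-P_Df$ is a sum of functions $f_i\in\F$ with
$P_{D_i}f_i=0$, so it remains to show that $T_vf_i\to0$. Choose a nonzero
vector $\vartheta\in\Lie D_i\otimes E$ of positive weight for $\lambda$.
It is nilpotent. Put $U_v=\exp(p^{-1}\Z_p\vartheta)\subset D_i(\Q_p)$.
For large $p=p_v$ we have
$\lambda_v(p)\iota(U_v)\lambda_v(p)^{-1}\subset W_p$, so
$f_i\circ\lambda_v(p)$ is $U_v$-invariant. For large $p$ we also have
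$\iota(\exp t\vartheta)\notin W_p$ whenever $|t|_p=p$, so the Haar
measure of $U_v$ eventually gives mass at most $1/p$ to any fixed compact
set. Now apply Lemma 3, with $J$ an open subgroup of $W$ of product form
which fixes $f_i$.
\end{pf}

Call a set of places {\it thin} if $\sum1/p_v$ over it is finite. Hecke's
theorem \cite[Chapter XV]{La} says that the number of $v$ with $p_v\le x$
is asymptotic to $x/\log x$, and that the corresponding $\pi_v$ become
equidistributed in $C_E$. We use it in the following form. Given a thin
set, a nonempty open set $\Omega\subset C_E$, $s\in\RR$ and
$\varepsilon\in(0,1)$, there are arbitrarily large $v,w$ outside the thin
set with
$$
\pi_v,\pi_w\in\Omega\ \ \hbox{and}\ \
|\log p_v-\log p_w-s|<\varepsilon.\eqno(4)
$$
Indeed, the sets
$I_k(s)=\{v\mid\pi_v\in\Omega,\ |\log p_v-k-s|<\varepsilon/2\}$,
$k=1,2,\dots$, are disjoint, and $\sum_{v\in I_k(s)}1/p_v\ge c/k$ for
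some $c>0$ and all large $k$. So a thin set cannot contain one of
$I_k(s)$, $I_k(0)$ for every large $k$.

\begin{stat}{Lemma 5}
Let $\beta>\beta_0$ and $\lambda\in\Lambda_\beta$. For every solution
$\mu$, every bounded Borel function $\Phi$ on $X$ and every
$\varepsilon>0$, the set of $v$ with
$|\mu(T_v\Phi)-\mu(\Phi)|>\varepsilon$ is thin.
\end{stat}

\begin{pf}
Let $\Phi_p$ be the conditional expectation of $\Phi-\mu(\Phi)$ given
$m_p$. As the $m_p$ are independent, the $\Phi_p$ are projections of
$\Phi$ onto mutually orthogonal subspaces of $L^2(X,\mu)$. Let $\alpha_v$
be the mean of $\Phi$ over the set $\{m_p\in\Delta_v\}$, where $p=p_v$.
Then
$$
\sum_v\nu_p(\Delta_v)|\alpha_v-\mu(\Phi)|^2\le
[E:\Q]\sum_p\|\Phi_p\|_2^2\le[E:\Q]\,\|\Phi\|^2_2.
$$
By (2) and Lemma 1,
$\nu_p(\Delta_v)\ge\zeta_p(\beta)^{-1}p^{r(\lambda)-\beta d(\lambda)}
\ge1/(2p)$ for large $p$. So $|\alpha_v-\mu(\Phi)|\le\varepsilon/2$
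outside a thin set. On the other hand, (3) with $B=\{p\}$ gives
$\alpha_v=\int(T_v\Phi)(m_p^{-1}x)\,d\mu(x)$. The integrand equals
$(T_v\Phi)(x)$ when $m_p\in W_p$. Hence
$|\alpha_v-\mu(T_v\Phi)|\le2(1-\zeta_p(\beta)^{-1})\sup|\Phi|\to0$.
\end{pf}

\begin{pf}[Proof of Proposition 1]
(i) We first show that every solution $\mu$ is invariant under $N_\beta$
acting {\it on the factor $Y$ alone}. Let $\lambda\in\Lambda_\beta$ be as
above. By a test function we mean a function
$(h\otimes f)(m,y)=h(m)f(y)$, where $f\in\F$ and $h$ is a bounded Borel
function of finitely many $m_p$. For large $p_v$ we have
$T_v(h\otimes f)=h\otimes T_vf$. Given $b\in\A_E^*$, Lemma 5 and (4)
provide a sequence of places with $p_v\to\infty$, $\pi_v\to b$ in $C_E$
and $\mu(h\otimes T_vf)\to\mu(h\otimes f)$. By Lemma 4 and dominated
convergence,
$$
\mu(h\otimes f)=\mu\big(h\otimes(P_Df)\circ\varphi(b)\big).\eqno(5)
$$
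The right hand side is unchanged if $(f,b)$ is replaced by
$(f\circ\varphi(b),1)$. So $\mu$ is invariant under $\varphi(\A_E^*)$,
and in particular under $\lambda_v(\Q_p^*)$ for every place $v$ of degree
one, including the discarded ones.

Now let $\lambda'\in\Lambda_\beta$ be any cocharacter over any $\Q_p$,
and $\T'$ a maximal $\Q_p$-torus containing its image. The map
$G(\Q_p)\times\Lie\T'\to\Lie G\otimes\Q_p$,
$(g,\vartheta)\mapsto(\Ad g)\vartheta$, is a submersion at
$(1,\vartheta)$ for regular $\vartheta$, and the rational vectors are
dense in its target. So there are $g$ arbitrarily close to $1$ for which
$g\T'g^{-1}$ is defined over $\Q$. For these $g$ the cocharacter
$g\lambda'g^{-1}$ is defined over a number field contained in $\Q_p$, so
it has the form $\lambda_v$. Letting $g\to1$, we see that $\mu$ is
invariant under $\lambda'(\Q_p^*)$. Hence it is invariant under
$N_\beta$.

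Choose Borel maps $a_p\colon S_p\to G(\Q_p)$ such that $a_p(g)\in gN_p$
for all $g$, and $a_p(g)\in W_p$ for $g\in W_pN_p$. By Lemma 1 and the
Borel-Cantelli lemma, $a(m)=(a_p(m_p))_p$ lies in $G(\A_f)$ for almost
all $m$. Let $a^B(m)$ be obtained from $a(m)$ by replacing the components
in $B$ by $1$. We claim that the solutions are exactly the measures
$$
\mu=\int_\R\delta_m\otimes a(m)\eta\;d\nu_\beta(m),\eqno(6)
$$
where $\eta$ is an $N_\beta$-invariant probability measure on $Y$.

Such a measure satisfies (3), because $m_B^{-1}a(m)\eta=a^B(m)\eta$ does
not depend on $m_B$. It determines $\eta$, which is the law of
$a(m)^{-1}y$. Conversely, let
$\mu=\int\delta_m\otimes\mu_m\,d\nu_\beta(m)$ be a solution. We have
shown that almost all $\mu_m$ are $N_\beta$-invariant, so
$a(m)^{-1}\mu_m=a^B(m)^{-1}m_B^{-1}\mu_m$. By (3) the right hand side is
a function of $(m_p)_{p\notin B}$. As $B$ is arbitrary, the zero-one law
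shows that $a(m)^{-1}\mu_m$ is almost surely constant. This proves the
claim.

Lift $\eta$ to a right $\Gamma$-invariant Radon measure on $G(\A)$. The
group $N_\beta$ is closed and normal in $G(\A)$, hence unimodular, so
left and right $N_\beta$-invariance are equivalent. Thus $\eta$ is
$N_\beta$-invariant exactly when its lift is right $L_\beta$-invariant.
By \cite[Lemma 1.6]{Ra}, $L_\beta$ is unimodular and $L_\beta/\Gamma$ has
an invariant probability measure $\eta_0$. So the measures $\eta$ are
exactly the integrals $\int g\eta_0\,d\theta(gL_\beta)$, with a uniquely
determined probability measure $\theta$ on $G(\A)/L_\beta$.

\smallskip
(ii) Let $\chi_1,\dots,\chi_k$ be rational characters of $G$. Put
$\ell(g)=(\sum_p\log|\chi_i(g_p)|_p)_i$ and
$\tau_\lambda=(\langle\chi_i,\lambda\rangle)_i$. Let $\mu$ be any
solution, and let $F\in L^\infty(X\times\RR^k,\mu\otimes dt)$ be
invariant under the partial action $g(x,t)=(gx,t+\ell(g))$. We claim that
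$$
F(x,t+s\tau_\lambda)=F(x,t)\ \ \hbox{for all}\ s\in\RR\ \hbox{and}\
\lambda\in\Lambda_\beta.\eqno(7)
$$
Conjugating $\lambda$, we may assume that it is as in Lemma 4. Convolving
in $t$, we may assume that $t\mapsto F_t=F(\cdot,t)$ is uniformly
continuous in the norm of $L^\infty(X,\mu)$. Write $\tau=\tau_\lambda$
and let $\Phi=h\otimes f$ be a test function. Since
$\ell=-\tau\log p_v$ on $\Delta_v$,
$$
T_v(F_t\Phi)=F_{t+\tau\log p_v}\,T_v\Phi\quad\hbox{almost everywhere}.
$$
Apply Lemma 5 to $F_t\Phi$ and to $F_{t+s\tau}\Phi$. By (4) we get a
sequence of pairs $(v,w)$, tending to infinity, such that
$\pi_v,\pi_w\to1$ in $C_E$, $\log p_v-\log p_w\to s$, and
$$
\mu(F_t\Phi)-\mu(F_{t+s\tau}\Phi)=\lim\mu\big(F_{t+\tau\log p_v}T_v\Phi
-F_{t+\tau(s+\log p_w)}T_w\Phi\big).
$$
The difference of the two translates of $F$ tends to zero in norm, while
$T_v\Phi$ and $T_w\Phi$ both converge boundedly to $h\otimes P_Df$ by
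Lemma 4. So the limit is zero. The test functions are total in
$L^1(X,\mu)$, and (7) follows.

Now take for the $\chi_i$ a basis of the rational characters, so that
$G(\A)/G(\Q)=Y\times\RR^k$. The map
$(m,g)\mapsto(g_\infty^{-1},g_f^{-1}m)$ identifies the $G(\Q)$-invariant
functions on $G(\RR)\times M(\A_f)$ with the invariant functions $F$
above, for $\mu=\nu_\beta\otimes dy$. If $L_\beta\ne G(\A)$, this $\mu$
corresponds to the invariant measure on $G(\A)/L_\beta$, which is not a
point mass, so $\mu$ is not ergodic. If $L_\beta=G(\A)$, then $\mu$ is
the only solution, so it is ergodic. In this case the $\tau_\lambda$,
$\lambda\in\Lambda_\beta$, span $\RR^k$. Otherwise a nontrivial rational
character would be trivial on $N_\beta$, and so would map $G(\A)$ into
$\Q^*\RR^*_+$; but its image contains an open subgroup of $\Z_p^*$. By
(7), $F$ does not depend on $t$, and hence is constant.
\end{pf}

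\bigskip

It remains to consider $\beta\le\beta_0$. From now on $D$ is the simply
connected cover of the whole derived group. Put
$C=G(\A)/\overline{\iota(D(\A))\Gamma}$. This is an abelian group of
finite Haar measure, so it is compact. For a sequence $O=(O_p)_p$ of
admissible orbits, let $\Xi(O)$ be the set of characters $\chi$ of $C$
with the following property: each $O_p$ carries a function $\chi_p$ of
modulus one with $\chi_p(gx)=\chi(g)\chi_p(x)$, and
$$
\sum_p\Big(1-\Big|\int_{O_p\cap\R_p}\chi_p\,d\nu_{O_p}\Big|\Big)<\infty.
$$

\begin{stat}{Proposition 2}
Let $0<\beta\le\beta_0$.

{\rm(i)} A solution exists if and only if there is an admissible orbit
for every $p$. This forces $\beta\in\Sigma$. Every ergodic solution is
carried by exactly one set $X_O$.

{\rm(ii)} Suppose that $D$ is $\Q$-almost simple. Then for every sequence
$O$ of admissible orbits $\Xi(O)$ is a group, and its dual acts simply
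transitively on the ergodic solutions carried by $X_O$.
\end{stat}

\begin{pf}
By Lemma 1, in any sequence of admissible orbits some $O_p$ is singular.
So (i) follows from Lemma 2 and the discussion after it.

For (ii) fix such a $p$, a point $x\in O_p$, and $H$, $\lambda$ as in
Lemma 2. Note that $r(\lambda)=\beta d(\lambda)>0$. We first show, by
Margulis' thickening argument, that a finite $H(\Q_p)$-invariant measure
$\eta$ on $Y$ vanishes on every $f\in\F$ with $P_Df=0$. Put
$g_j=\lambda(p)^j$. Let $J_p$ be the intersection of $G(\Q_p)$ with a
small principal congruence subgroup, taken in a basis of weight vectors
of $\lambda$. Then $J_p$ fixes $f$, and $J_p=J^+J^-$, where
$J^+=J_p\cap Q_{\lambda^{-1}}$, $J^-=J_p\cap U_\lambda$ and
$g_jJ^+g_j^{-1}\subset J_p$. Since $g_j$ and $J^-$ lie in $H(\Q_p)$,
$$
\eta(f)=\int_Y\int_{J^-}f(g_juy)\,du\,d\eta(y)
=\int_Y\int_{J_p}f(g_jky)\,dk\,d\eta(y),
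$$
the Haar measures being normalized. The right hand side tends to zero by
Lemma 3. There we take $U_j=\exp(p^{-j}\Z_p\vartheta)$ for a small
nonzero $\vartheta\in\Lie D\otimes\Q_p$ of positive weight, and for $J$
the product of $J_p$ with a compact open subgroup away from $p$ that
fixes $f$.

Let $\mu$ be a solution on $X_O$, and $h\ge0$ a bounded function of
$(m_q)_{q\ne p}$. The image of $h\mu$ on $(O_p\cap\R_p)\times Y$ obeys
the scaling rule for $G(\Q_p)$. As $O_p$ is homogeneous, this image is
the restriction of $\int\delta_{gx}\otimes g\eta\,d\nu_{O_p}(gx)$ for a
finite $H(\Q_p)$-invariant measure $\eta$. It follows that
$\mu(h'\otimes f)=\mu(h'\otimes P_Df)$ for all test functions. So $\mu$
is determined by its image on $\R\times C$. Conversely, any solution of
$(1\beta)$ on $\R\times C$ lifts to $X$ by means of the invariant
probability measures on the fibers of $Y\to C$. We may therefore replace
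$Y$ by $C$.

The rest is a classical argument on products of independent elements of a
compact group, compare \cite{Cs}, combined with the averaging argument of
\cite[Theorem 25]{BC}. By homogeneity of the orbits, every solution
projects onto $\nu=\otimes_p\nu_{O_p}$, so its average over the
translations by $C$ is $\nu\otimes dc$. By uniqueness of the ergodic
decomposition, $C$ acts transitively on the ergodic solutions. If $C_0$
is the stabilizer, the invariant functions in
$L^\infty(\R\times C,\nu\otimes dc)$ form a copy of $L^\infty(C/C_0)$.
Hence a character $\chi$ is trivial on $C_0$ if and only if there is a
nonzero $\psi\in L^\infty(\R,\nu)$ with $\psi(gm)=\chi(g)\psi(m)$. We
have to show that this happens exactly when $\chi\in\Xi(O)$.

If $\psi$ exists, its conditional expectation given $(m_p)_{p\in B}$ is
equivariant under $\prod_{p\in B}G(\Q_p)$, and is nonzero for large $B$.
So the $\chi_p$ exist, and this expectation equals
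$c_B\prod_{p\in B}\chi_p$, with $0<|c_B|\le\|\psi\|_\infty$. For
$B'\supset B$ we have
$c_B=c_{B'}\prod_{p\in B'\setminus B}\int_\R\chi_p\,d\nu$, whence
$\chi\in\Xi(O)$. Conversely, if $\chi\in\Xi(O)$, multiply the $\chi_p$ by
constants of modulus one so that $\int_\R\chi_p\,d\nu\ge0$. Then
$\prod_p\chi_p$ converges in $L^2(\R,\nu)$ to a function $\psi$ of the
required kind.
\end{pf}

\begin{stat}{Corollary}
{\rm(i)} For $\beta>\beta_0$ the KMS$_\beta$-states on $\C$ correspond
bijectively to the probability measures on $G(\A)/L_\beta$. The extremal
ones have type {\rm III}$_1$ if $\beta\le\beta_1$. If $\beta>\beta_1$,
they have type {\rm I} and $G(\A)/L_\beta=Y$.

{\rm(ii)} For $\beta\in(0,\beta_0]\setminus\Sigma$ there are no
KMS$_\beta$-states.

{\rm(iii)} For $0<\beta\in\Sigma$ and $\Q$-almost simple $D$, the
extremal KMS$_\beta$-states correspond bijectively to pairs consisting of
one of the ergodic solutions of Proposition {\rm2} and a character of the
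common stabilizer in $Z$ of the points of $X_O$.
\end{stat}

\begin{pf}
For $\beta>\beta_0$ every solution is carried by $\prod_pS_p\times Y$,
where the stabilizers are trivial. For an ergodic solution on $X_O$, an
invariant field of states is constant. So everything except the types
follows from the two propositions. If $\beta>\beta_1$, then $N_\beta$ is
trivial and $a(m)=m$. By (6) an ergodic solution lives on a single orbit,
which gives type I. If $\beta_0<\beta\le\beta_1$, then
$\Lambda_\beta\ne\emptyset$. Apply (7) with $k=1$ and $\chi_1=\det$. Then
$\beta\ell$ is the logarithm of the Radon-Nikodym cocycle, and
$\tau_\lambda=d(\lambda)\ne0$. So the flow of weights \cite{CT} of every
ergodic solution is trivial.
\end{pf}

\noindent
{\sc Remarks.}

\noindent (i) Let $G$ be $\GL_k$ or $\GSp_{2g}$ over a number field $K$,
in its standard representation. The edges of $\mathfrak c$ are generated
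by the conjugates of $\diag(t,1,\dots,1)$, respectively
$\diag(t1_g,1_g)$, in one of the $[K:\Q]$ factors. So the critical range
$(\beta_0,\beta_1]$ is $(k-1,k]$, respectively
$(\frac{g+1}2,\frac{g+1}2+\frac1g]$. In this range $N_\beta$ contains the
full local group at every place of $K$ of degree one. Then $L_\beta$
contains $D(\A)$ by strong approximation, and equals $G(\A)$ by Hecke's
theorem. Thus the action is ergodic, and the KMS$_\beta$-state is unique
and of type III$_1$. For $K=\Q$ and $k=1$ this contains the result of
\cite{N1}. If the dynamics for $\GSp_{2g}$ is defined by the similitude
factor, as in \cite{Ab1}, the range becomes
$(\frac{g(g+1)}2,\frac{g(g+1)}2+1]$.

For $\GL_n$ over $\Q$, an orbit of rank $j<n$ is determined by its
kernel. It carries the Lebesgue measure on $n\times j$ matrices, so it is
admissible exactly for $\beta=j$. The determinant maps the stabilizers
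onto $\Q_p^*$, so $\Xi(O)$ is trivial. Hence for $j=1,\dots,n-1$ the
KMS$_j$-states, examples of which are given in \cite{Sh}, correspond
bijectively to the probability measures on the product of Grassmannians
$\prod_p{\rm Gr}_{n-j}(\Q_p^n)$.

\smallskip\noindent (ii) Uniqueness can fail throughout the critical
range. Let $G=\GL_1\times{\rm PGL}_2$ act on $\Mat_2$ by
$b\mapsto zgbg^{-1}$. The cocharacter $(t^i,[\diag(t^j,1)])$ has weights
$i,i,i\pm j$, so $d=4i$, $r=|j|$, $\beta_0=1/4$ and $\beta_1=1/2$. For
$\beta\in(1/4,1/2]$ the elements of $\Lambda_\beta$ have $i=|j|$, and
$i=1$ occurs. So $N_p=\{(\det g,[g])\mid g\in\GL_2(\Q_p)\}$. By strong
approximation, $(z,[g])\mapsto z\det g$ induces an isomorphism
$$
G(\A)/L_\beta\cong\A^*/\Q^*(\A^*)^2\cong\hat\Z^*/(\hat\Z^*)^2.
$$
There are thus uncountably many extremal KMS$_\beta$-states, all of type
III$_1$. The number of phase transitions can also be arbitrarily large.
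For the torus $\diag(t_1,t_2^2,\dots,t_k^k,t_1\cdots t_k)$ the $j$-th
coordinate cocharacter has $d=j+1$ and $r=0$, so $G(\A)/L_\beta$ has one
factor $\hat\Z^*$ for each $j\le k$ with $\beta>1/(j+1)$.

\smallskip\noindent (iii) The Shimura variety of a Shimura datum for $G$
is the quotient of $Y$ by a compact group $\cal K$ of translations
commuting with $G(\A_f)$. Namely, $\cal K$ is the closure of the image of
the stabilizer in $G(\RR)$ of a point of the symmetric domain. The
solutions of $(1\beta)$ on $\R\times{\cal K}\backslash Y$, which is the
space used in \cite{HP}, are the $\cal K$-invariant solutions on $X$. For
$\beta>\beta_0$, formula (6) identifies them with the probability
measures on ${\cal K}\backslash G(\A)/L_\beta$, and (7) applies to them.
So part (i) of the Corollary holds, with this parameter space, for the
system obtained on replacing $Y$ by ${\cal K}\backslash Y$ and $W$ by any
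open subgroup that acts freely on it.

\smallskip\noindent (iv) We have not listed the solutions for
$\beta\in\Sigma$ when $D$ has several simple factors. Something new does
happen there. For $\beta>\beta_0$, Lemma 1 and (5) give a dichotomy for
each factor $D_i$: either the image of $m$ in its adjoint group is almost
surely an adele, or all solutions are $D_i(\A)$-invariant along $Y$. This
can fail for $\beta\in\Sigma$. Let $\GL_2\times\SL_2$ act on
$(\Q^2\otimes\mathfrak{sl}_2)\oplus\Q^2$ by
$(g\otimes\Ad s)\oplus(\det g)s$, and let $\beta=1/5$. Let $O_p$ be the
orbit of $(\diag(1,0)\otimes\Ad h_p)\oplus0$, where $h_p=\diag(p,1)$ on
an infinite thin set of primes and $h_p=1$ elsewhere. Its points are the
pairs $(ge_1,\pm s)$. It is admissible, and the law of $s$ is
proportional to $\|\Ad(sh_p)\|_p^{-2}ds$. Let $U$ be the lower triangular
unipotent group. Counting vertices in the tree of $\SL_2(\Q_p)$, we find
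that $s\in\SL_2(\Z_p)U(\Q_p)$ with probability $1-O(p^{-1})$ if
$h_p\ne1$, and $1-O(p^{-2})$ otherwise. So (6) still defines a solution
if $N_p$ is replaced by $\GL_2(\Q_p)\times(\pm U)(\Q_p)$ and $\eta$ is
the homogeneous measure of $\GL_2\times(\pm U)$. This solution is not
$\SL_2(\A)$-invariant, although $(s_ph_p)_p$ is never an adele of
${\rm PGL}_2$.

\end{document}
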